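\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Cap}{\mathcal C_\Omega}
\newcommand{\one}{\mathbf 1_\vep}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\title{Resolvent Estimates for the Minnaert Bubble\\ at All Frequencies}
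\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bubble of size $\vep$, whose density and bulk modulus are of order $\vep^2$, scatters sound like a point. Li and Sini proved this, for the scattered field and for the resolvent, uniformly on compact sets of nonzero frequencies. We treat the whole frequency range.
\begin{enumerate}
\item For a $C^2$ bubble with connected exterior, we bound the error of the point-scatterer approximation at every frequency. Outside a ball of radius $O(\vep)$ it is $O(\vep^{1/2})$ uniformly in the frequency, whatever the shape and the wave speeds. In the whole space the same holds up to frequencies of order $\vep^{-1}\log(1/\vep)$.
\item The logarithmic threshold is sharp. For a smooth bubble with positive curvature, the resolvent approximation is uniform in the whole space and over all frequencies if and only if sound is at least as fast inside the bubble as outside.
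\item Our error bounds are attained in every frequency range from the Minnaert frequency upwards.
\end{enumerate}
The main tools are a Carleman estimate and a Morawetz estimate across the interface, with constants independent of the contrast.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The mathematical model}

We study the linear model of a gas bubble in a liquid considered in \cite{AZ18,MPS,LS}. Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$. Fix $y_0\in\R^3$. The bubble is $\Omega_\vep:=y_0+\vep(\Omega-y_0)$, and the density and the bulk modulus are
\[
(\rho_\vep,k_\vep):=(\rho_0,k_0)\quad\text{in }\R^3\setminus\Omega_\vep,\qquad
(\rho_\vep,k_\vep):=(\rho_1\vep^2,k_1\vep^2)\quad\text{in }\Omega_\vep,
\]
with positive constants $\rho_j,k_j$. The wave speeds are $c_j:=\sqrt{k_j/\rho_j}$. An incident wave $u^{in}$ of frequency $\omega>0$ is a solution of $(\Delta+\omega^2/c_0^2)u^{in}=0$ in $\R^3$. It generates the outgoing scattered field $u^{sc}$ for which $u=u^{in}+u^{sc}\in H^1_{\rm loc}(\R^3)$ solves
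\begin{equation}\label{eq:model}
\nabla\cdot\rho_\vep^{-1}\nabla u+\omega^2k_\vep^{-1}u=0\quad\text{in }\R^3 .
\end{equation}
We refer to the following two hypotheses.
\begin{itemize}
\item[(H)] $\Gamma$ is of class $C^2$ and $\R^3\setminus\overline\Omega$ is connected.
\item[(N)] $\Omega$ is convex. Moreover, either $c_1>c_0$, or $c_1=c_0$ and the principal curvatures of $\Gamma$ are positive.
\end{itemize}
We write $L^2_\alpha:=L^2(\R^3;(1+|x|^2)^{\alpha}dx)$ and fix $\alpha>1/2$. Unless indicated otherwise, positive constants such as $C,c,\vep_0$ depend only on $\Omega$, $y_0$, $\rho_j$, $k_j$ and $\alpha$. The notation $a\asymp b$ means $cb\le a\le Cb$.

\subsection{The acoustic fields at all frequencies}

Put $G_\kappa(x):=e^{i\kappa|x|}/(4\pi|x|)$. Let $S_\kappa$ be the single-layer operator on $\Gamma$ with kernel $G_\kappa(x-y)$, and let $\varphi_0:=S_0^{-1}1$. The capacitance, the Minnaert frequency and the scattering coefficient are
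\begin{gather*}
\Cap:=\int_\Gamma\varphi_0\,dS,\qquad \omega_M:=\sqrt{\frac{\Cap k_1}{|\Omega|\rho_0}},\qquad
t_\vep(z):=\frac{\vep\,\Cap z^2}{D_\vep(z)},\\
\text{where}\quad D_\vep(z):=\omega_M^2-z^2-i\beta z^3,\qquad \beta:=\frac{\vep\,\Cap}{4\pi c_0}.
\end{gather*}
We define the remainder $u^{res}$ by
\begin{equation}\label{eq:ures}
u^{sc}(x)=t_\vep(\omega)\,u^{in}(y_0)\,G_{\omega/c_0}(x-y_0)+u^{res}(x).
\end{equation}
For a $C^2$ bubble and $\omega$ in a compact interval $I\subset(0,\infty)$, Li and Sini \cite[Theorem 1.1]{LS} proved that $\|u^{res}\|_{L^2_{-\alpha}}\le C_I\,\vep^{3/2}/|D_\vep(\omega)|$. They point out that their method does not reach high frequencies, where further resonances may change the picture. On the whole frequency range, the error is measured by
\begin{equation}\label{eq:E}
\cE_\vep(z):=\frac{\vep|z|^2}{\big(|z^2-\omega_M^2|+\vep\big)(1+\vep|z|)}\,\big(\vep^{1/2}+\vep|z|\big).
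\end{equation}
For real $z$, the fraction in \eqref{eq:E} is comparable to $|t_\vep(z)|$ (Lemma \ref{le:D}).

\begin{theorem}\label{th:field}
Assume {\rm(H)}. There are positive constants $\vep_0,C,\gamma,r_*$ such that the following hold for all $\vep\in(0,\vep_0)$, all $\omega>0$ and all incident waves with $|u^{in}|\le1$ on $\{|x-y_0|<1\}$.
\begin{enumerate}[(1)]
\item In the whole space,
\begin{equation}\label{eq:field}
\|u^{res}\|_{L^2_{-\alpha}}\le C\big(\cE_\vep(\omega)+\vep^{5/2}e^{\gamma\vep\omega}\big).
\end{equation}
\item Let $\one$ be the indicator function of $\{|x-y_0|>r_*\vep\}$. Then $\one u^{res}$ satisfies \eqref{eq:field} with $\gamma=0$.
\item If {\rm(N)} holds, then $u^{res}$ satisfies \eqref{eq:field} with $\gamma=0$.
\end{enumerate}
Without {\rm(H)}, there is $\delta>0$ such that \eqref{eq:field} holds for $0<\omega\le\delta/\vep$.
\end{theorem}

The last sentence already contains \cite[Theorem 1.1]{LS} and extends it to Lipschitz bubbles. The size of the error is
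\[
\cE_\vep(\omega)\asymp
\begin{cases}
\vep^{3/2}\omega^2, & \omega\le\omega_M/2,\\
\vep^{3/2}/(|\omega-\omega_M|+\vep), & \omega_M/2\le\omega\le2\omega_M,\\
\vep^{3/2}+\vep^2\omega, & 2\omega_M\le\omega\le1/\vep,\\
\vep, & \omega\ge1/\vep.
\end{cases}
\]
Thus, from the Minnaert frequency upwards, the point term dominates as long as $\vep\omega\to0$. For $\omega\ge1/\vep$ it no longer dominates. There the theorem says that, apart from the exponential term, the entire scattered field is $O(\vep)$. The exponential factor in \eqref{eq:field} can be dropped for $\omega\le(\gamma\vep)^{-1}\log(1/\vep)$.

\subsection{The resolvent of the acoustic propagator}

For $z\in\overline{\CC_+}\setminus\{0\}$ and $h\in L^2_\alpha$, let $R_{\rho_\vep,k_\vep}(z)h$ be the outgoing solution of
\[
\nabla\cdot\rho_\vep^{-1}\nabla u+z^2k_\vep^{-1}u=-h .
\]
Under (H) and for fixed $\vep$, this operator from $L^2_\alpha$ to $L^2_{-\alpha}$ is holomorphic in $\CC_+$ and continuous up to $\R\setminus\{0\}$; see \cite[Theorem 1.1]{MP}. We denote the corresponding operator norm by $\|\cdot\|_{\alpha,-\alpha}$. With $\kappa=z/c_0$ and $R_\kappa h:=G_\kappa*h$, define $R_{res}(z)$ by
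\begin{equation}\label{eq:Rres}
R_{\rho_\vep,k_\vep}(z)h=\rho_0\Big[R_\kappa h+t_\vep(z)\,(R_\kappa h)(y_0)\,G_\kappa(\cdot-y_0)\Big]+R_{res}(z)h .
\end{equation}
The cubic $D_\vep$ has a zero near $i/\beta$ which is not a pole of the resolvent. We therefore redefine $t_\vep(z):=0$ for $\im z>1/(2\beta)$.

\begin{theorem}\label{th:res}
Assume {\rm(H)}. There are positive constants $\vep_0,C,\gamma,r_*$ such that the following hold for all $\vep\in(0,\vep_0)$ and all $z\in\overline{\CC_+}\setminus\{0\}$.
\begin{enumerate}[(1)]
\item In the whole space,
\begin{equation}\label{eq:res}
\|R_{res}(z)\|_{\alpha,-\alpha}\le C\,\frac{\cE_\vep(z)+\vep^{2}e^{\gamma\vep|z|}}{1+\vep|z|}.
\end{equation}
\item The operator $\one R_{res}(z)\one$ satisfies \eqref{eq:res} with $\gamma=0$.
\item If {\rm(N)} holds, then $R_{res}(z)$ satisfies \eqref{eq:res} with $\gamma=0$.
\end{enumerate}
Without {\rm(H)}, there is $\delta>0$ such that \eqref{eq:res} holds for $0<|z|\le\delta/\vep$.
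\end{theorem}

On compact subsets of $\overline{\CC_+}\setminus\{0\}$ this gives \cite[Theorem 1.4]{LS}.

\subsection{Optimality of the estimates}

One would like to take $\gamma=0$ in the whole space for every bubble. The next theorem shows that this is impossible, and that the function $\cE_\vep$ is attained.

\begin{theorem}\label{th:sharp}
Let $u^{in}(x)=e^{i\omega\theta\cdot(x-y_0)/c_0}$ with $|\theta|=1$, and let $\vep$ be sufficiently small.
\begin{enumerate}[(1)]
\item Let $p:=\int_\Gamma(y-y_0)\varphi_0\,dS$. There is $\delta>0$ such that, for $\omega_M/2\le\omega\le\delta/\vep$, both $\|u^{res}\|_{L^2_{-\alpha}}$ and $\|R_{res}(\omega)\|_{\alpha,-\alpha}$ are at least
\[
c\,|t_\vep(\omega)|\,(\vep^{1/2}+|p|\,\vep\omega).
\]
If $p\ne0$, this is comparable to $\cE_\vep(\omega)$.
\item Let $\Omega$ be the unit ball centred at $y_0$, and fix $\delta>0$. Then, for $\vep<\vep_\delta$ and all $\omega\ge\delta/\vep$,
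\[
\|u^{res}\|_{L^2_{-\alpha}}\ge c_\delta\,\vep,\qquad \|R_{res}(\omega)\|_{\alpha,-\alpha}\ge c_\delta/\omega .
\]
\item Let $\Omega$ be the same ball, $c_1<c_0$ and $1\le r_1<r_2<c_0/c_1$. There are $c,\ell_0>0$, depending on $r_1,r_2$ but not on $\vep$, with the following property. For each integer $\ell\ge\ell_0$ there is $\omega\in(c_1\ell/\vep,\,c_0\ell/\vep)$ such that
\[
\|u^{res}\|_{L^2(r_1\vep<|x-y_0|<r_2\vep)}\ge\vep^{3/2}e^{c\ell},\qquad
\|R_{res}(\omega)\|_{\alpha,-\alpha}\ge\vep^{3/2}e^{c\ell}.
\]
\item Let $\Omega$ be convex and $C^\infty$ with positive principal curvatures, and let $c_1<c_0$. Then $\sup_{\omega\ge1}\omega^{-N}\|R_{res}(\omega)\|_{\alpha,-\alpha}=\infty$ for every $N$ and every fixed $\vep$.
\end{enumerate}
\end{theorem}

By (3), for any $N$ both remainders exceed $\vep^{-N}$ at some frequency $\omega\le C_N\vep^{-1}\log(1/\vep)$. Hence the logarithmic threshold has the right order. It also follows that the ball excluded in Theorem \ref{th:field}(2) must in general be larger than the bubble. For smooth positively curved bubbles we obtain a complete answer.

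\begin{corollary}\label{co:iff}
Let $\Omega$ be convex and $C^\infty$ with positive principal curvatures, and let $\vep$ be sufficiently small. If $c_1\ge c_0$, then
\[
\sup_{z\in\overline{\CC_+}\setminus\{0\}}|z|\,\|R_{\rho_\vep,k_\vep}(z)\|_{\alpha,-\alpha}\le C,\qquad
\sup_{z\in\overline{\CC_+}\setminus\{0\}}\|R_{res}(z)\|_{\alpha,-\alpha}\asymp\vep^{1/2}.
\]
If $c_1<c_0$, both suprema are infinite.
\end{corollary}

\subsection{Comparison with related works}

We describe what was known and which ideas we borrow.
\begin{enumerate}
\item First, consider the asymptotics of small bubbles. The Minnaert frequency of a general shape and the far-field monopole approximation were obtained in \cite{AZ18}. Expansions in the whole space were obtained in \cite{MPS,LS}, at bounded frequencies. The Fabry--P\'erot resonances, for which $(\vep\omega/c_1)^2$ is close to a fixed Neumann eigenvalue of $\Omega$, are analysed in \cite{LS2}; see also \cite{ALLSU}. Near those frequencies \cite{LS2} identifies the anisotropic leading term, which we do not do. In these works $\vep\omega$ stays bounded, whereas here it is unrestricted. Our variational reduction in Section \ref{sec:low} is close in spirit to the one in \cite{LS2}.

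\item Second, consider high frequencies at fixed contrast. Bellassoued \cite{Bel} proved an exponential resolvent bound for $C^\infty$ penetrable obstacles, following the work of Burq \cite{Bu98} on impenetrable ones. For smooth positively curved obstacles, the nontrapping bound for $c_1>c_0$ is due to Cardoso, Popov and Vodev \cite{CPV}. Resonances very close to the real axis for $c_1<c_0$ were found by Popov and Vodev \cite{PoV}. These results do not track the contrast, which degenerates in our problem. The explicit bounds of Moiola and Spence \cite{MS} would require $k_1\vep^2\ge k_0$, which excludes bubbles. Proposition \ref{pr:unif} gives both kinds of upper bound uniformly in the contrast, for $C^2$ interfaces, and includes the borderline case $c_1=c_0$. Its first part follows Burq's scheme, with an interface weight of the type used in \cite{DOP}. Its second part uses Morawetz multipliers, as in \cite{MS}, with a different vector field.

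\item Third, consider estimates away from the scatterer. For a fixed operator, the absence of an exponential loss far from the trapping region goes back to \cite{Bu02,CV}. Broadband estimates and near-field blow-up were obtained in \cite{Cap,CLP} for discs and balls without density contrast. Our proof of Theorem \ref{th:sharp}(3) adapts their quasi-resonances. Estimates at all frequencies in the presence of an absorbing layer are proved in \cite{NV}. Statement (2) of Theorems \ref{th:field} and \ref{th:res} needs neither symmetry nor absorption.
\end{enumerate}
We do not determine the best constants $\gamma$ and $r_*$, nor all the shapes for which $\gamma=0$ is possible. For $\vep|z|>\delta$ we do not treat Lipschitz bubbles or bubbles with cavities. Remark \ref{re:cavity} shows that \eqref{eq:res} can fail for the latter.

\medskip
\noindent The paper is organized as follows. Section \ref{sec:aux} collects auxiliary estimates. Section \ref{sec:low} treats the range $\vep|z|\le\delta$. Section \ref{sec:unif} proves the resolvent bounds that are uniform in the contrast. Section \ref{sec:high} completes the proofs of Theorems \ref{th:field} and \ref{th:res}. Section \ref{sec:sharp} proves Theorem \ref{th:sharp} and Corollary \ref{co:iff}.

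\section{Auxiliary estimates}\label{sec:aux}

Write $B_r:=\{|x|<r\}$. We may assume that $y_0=0$ and, except in the explicit examples, that $\overline\Omega\subset B_{1/2}$. Indeed, replacing $(\Omega,\vep,\rho_1,k_1)$ by $(\Omega/L,L\vep,\rho_1/L^2,k_1/L^2)$ changes neither the medium nor $t_\vep$. Throughout, $\vep$ is small and
\[
\kappa:=\frac z{c_0},\qquad \lambda:=\vep\kappa,\qquad \tau:=\frac{\rho_1\vep^2}{\rho_0},\qquad n:=\frac{c_0^2}{c_1^2},\qquad \lambda_+:=\lambda,\qquad\lambda_-:=\sqrt n\,\lambda .
\]
The signs $+$ and $-$ refer to the exterior and the interior of $\Omega$. Put
\[
P_\tau(\lambda)u:=-\nabla\cdot(a\nabla u)-\lambda^2bu,\qquad
(a,b):=\begin{cases}(1,1)&\text{in }\R^3\setminus\Omega,\\ (1/\tau,\,n/\tau)&\text{in }\Omega,\end{cases}
\]
and let $\mathcal R_\tau(\lambda)$ be its outgoing inverse. For $u\in H^1_{\rm loc}(\R^3)$, the equation $P_\tau(\lambda)u=f$ means
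\begin{equation}\label{eq:trans}
(\Delta+\lambda_+^2)u=-f\ \text{ outside }\overline\Omega,\qquad(\Delta+\lambda_-^2)u=-\tau f\ \text{ in }\Omega,\qquad \partial_\nu^-u=\tau\,\partial_\nu^+u\ \text{ on }\Gamma .
\end{equation}
If $\Gamma$ is $C^2$ and $f\in L^2$, then $u$ is $H^2$ up to $\Gamma$ from each side \cite[Theorem 4.20]{McL}. By scaling,
\begin{equation}\label{eq:scale}
\big(R_{\rho_\vep,k_\vep}(z)h\big)(\vep y)=\rho_0\,\vep^2\,\big(\mathcal R_\tau(\lambda)[h(\vep\,\cdot)]\big)(y).
\end{equation}
We treat the two problems together by setting
\begin{equation}\label{eq:uv}
(u,v):=\big(u^{in}+u^{sc},\ u^{in}\big)(\vep\,\cdot)\qquad\text{or}\qquad
(u,v):=\big(\rho_0^{-1}R_{\rho_\vep,k_\vep}(z)h,\ R_\kappa h\big)(\vep\,\cdot).
\end{equation}
In both cases $P_\tau(\lambda)u=-(\Delta+\lambda^2)v$, and $w:=u-v$ is outgoing. We write $W(x):=w(x/\vep)$.

We begin with the denominator of $t_\vep$.

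\begin{lemma}\label{le:D}
Let $\Theta:=|z^2-\omega_M^2|+\vep$ and $\widetilde D:=\omega_M^2-z^2-i\beta\omega_M^2z$. For $0\le\im z\le1/(2\beta)$,
\[
|\widetilde D|\asymp\Theta,\qquad |D_\vep(z)|\asymp\Theta\,(1+\vep|z|),\qquad |D_\vep(z)-\widetilde D|\le C\vep|z|\,\Theta .
\]
\end{lemma}

\begin{proof}
By the implicit function theorem, each of the two polynomials has two roots of the form $z_\pm=\pm\omega_M-i\beta\omega_M^2/2+O(\vep^2)$. For $\im z\ge0$ we have $|z-z_\pm|\asymp|z\mp\omega_M|+\vep$, and hence $|z-z_+||z-z_-|\asymp\Theta$. The third root of $D_\vep$ is $z_3=i/\beta+O(\vep)$, and $\beta|z-z_3|\asymp1+\vep|z|$ in the strip. Finally, $D_\vep-\widetilde D=i\beta z(\omega_M^2-z^2)$.
\end{proof}

Next we record some properties of the free resolvent.

\begin{lemma}\label{le:free}
Let $\kappa\in\overline{\CC_+}\setminus\{0\}$ and $\|h\|_{L^2_\alpha}\le1$.
\begin{enumerate}[(a)]
\item We have $\|G_\kappa\|_{L^2_{-\alpha}}+\|R_\kappa h\|_{L^\infty(B_1)}\le C$. The function $v=(R_\kappa h)(\vep\,\cdot)$ satisfies $\|v-v(0)\|_{H^1(\Omega)}\le C(\vep^{1/2}+|\lambda|)$.
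\item We have $\|R_\kappa h\|_{L^2_{-\alpha}}\le C/|\kappa|$. If $\kappa$ is real, then $\|R_\kappa h\|_{L^2(B_r)}\le Cr^{1/2}/|\kappa|$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from $|G_\kappa|\le G_0$, $\alpha>1/2$ and the Cauchy--Schwarz inequality. Since $|\nabla G_\kappa|\le|x|^{-2}+|\kappa|G_0$, we have $|\nabla R_\kappa h|\le|x|^{-2}*|h|+C|\kappa|$ on $B_1$. The first term is bounded in $L^6(\R^3)$ by the Hardy--Littlewood--Sobolev inequality. Thus $\|\nabla v\|_{L^6(B_1)}\le C(\vep^{1/2}+|\lambda|)$, and Morrey's inequality gives the claim.

(b) The second bound is the Morrey--Campanato estimate of \cite{PeV}, in the case of constant coefficients. For real $\kappa$ it implies the first bound by dyadic summation. The Phragm\'en--Lindel\"of principle, applied to $\kappa\int gR_\kappa h$ with $g,h\in C_c^\infty$, extends the first bound to $\CC_+$.
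\end{proof}

Let $\lambda>0$, and let $w$ be an outgoing solution of $(\Delta+\lambda^2)w=0$ outside a ball. Expand $w=\sum c_{\ell m}h_\ell(\lambda r)Y_{\ell m}$, where $h_\ell=j_\ell+iy_\ell$ is the spherical Hankel function. Then
\[
I_w(r):=\int_{|x|=r}|w|^2dS=\lambda^{-2}\sum|c_{\ell m}|^2H_\ell(\lambda r),\qquad H_\ell(x):=|xh_\ell(x)|^2 .
\]
By \cite[10.49.19--20]{DLMF},
\begin{equation}\label{eq:H}
H_\ell(x)=\sum_{j=0}^\ell g_{\ell,j}\,x^{-2j},\qquad g_{\ell,0}=1,\qquad
\frac{g_{\ell,j+1}}{g_{\ell,j}}=\frac{2j+1}{2j+2}\big(\ell(\ell+1)-j(j+1)\big).
\end{equation}
In particular, $H_\ell$ is nonincreasing and $H_\ell\ge1$. Together with the Wronskian identity, this gives
\begin{equation}\label{eq:flux}
I_w\ \text{is nonincreasing},\qquad \im\int_{|x|=r}\overline w\,\partial_rw\,dS=\lambda I_w(\infty).
\end{equation}
Part (a) of the next lemma is a version of an estimate of Burq \cite{Bu98}.

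\begin{lemma}\label{le:out}
\begin{enumerate}[(a)]
\item For $\delta,M>0$ there are $C_M>0$ and $r_M\ge2$, depending only on $\delta$ and $M$, with the following property. If $\lambda\ge\delta$ and $w\in H^1_{\rm loc}(\R^3)$ is an outgoing solution in $|x|>1$, then
\[
I_w(2)\le e^{C_M\lambda}I_w(\infty)+2e^{-M\lambda}I_w(1),\qquad I_w(r_M)\le2I_w(\infty)+2e^{-M\lambda}I_w(1).
\]
\item For $q>1$ there is $c>0$ such that $H_\ell(\ell/q)\ge e^{c\ell}$ for all large $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $L:=(3M+4)\lambda$ and $r_M:=2(3M+4+1/\delta)$, so that $(L+1)/\lambda\le r_M/2$. If $\ell\le L$, then \eqref{eq:H} gives $H_\ell(\lambda r)\le\sum_{j\le L}(r_M/2r)^{2j}$. This is at most $2$ for $r=r_M$, and at most $e^{C_M\lambda}$ for $r=2$.

If $\ell>L$, put $a_j:=g_{\ell,j}\lambda^{-2j}$ and $J:=\lfloor\ell/2\rfloor$. For $j<J$ we have $a_{j+1}/a_j\ge3\ell^2/(8\lambda^2)\ge4$, so $4^{-j}a_j\le4^{-J}a_J$. Hence, for $r\ge2$,
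\[
H_\ell(\lambda r)\le\sum_j4^{-j}a_j\le(J+1)4^{-J}H_\ell(\lambda)\le2^{-J}H_\ell(\lambda)\le2e^{-M\lambda}H_\ell(\lambda).
\]
Summing over the modes proves (a).

(b) Choose $\vartheta\in(0,1)$ with $(1-\vartheta^2)q^2>1$, and put $J:=\lfloor\vartheta\ell\rfloor$. Since $\prod_{j<J}\frac{2j+1}{2j+2}\ge\frac1{2J}$, the term $j=J$ of $H_\ell(\ell/q)$ is at least $(2J)^{-1}\big((1-\vartheta^2)q^2\big)^J$.
\end{proof}

Finally, we state the Rellich identity in the form that we need.

\begin{lemma}\label{le:rellich}
Let $O$ be a bounded Lipschitz open set with outward normal $\mathbf n$. Let $X$ be a real $C^1$ vector field and $m,V$ real $C^1$ functions on $\overline O$. For $v\in H^2(O)$ put $Zv:=X\cdot\nabla v+mv$. Then
\[
2\re\int_O(\Delta v+Vv)\overline{Zv}+\int_O\cQ=\int_{\partial O}\Big(2\re\big(\partial_{\mathbf n}v\,\overline{Zv}\big)+(X\cdot\mathbf n)\big(V|v|^2-|\nabla v|^2\big)\Big),
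\]
where
\[
\cQ:=2\re\sum_{i,j}\partial_iX_j\,\partial_iv\,\partial_j\overline v+(2m-\dv X)\big(|\nabla v|^2-V|v|^2\big)+(X\cdot\nabla V)|v|^2+2\re\big(\overline v\,\nabla m\cdot\nabla v\big).
\]
\end{lemma}

\begin{proof}
Apply Green's formula to $\int\Delta v\,\overline{Zv}$. Then apply the divergence theorem to the terms $X\cdot\nabla|\nabla v|^2$ and $VX\cdot\nabla|v|^2$.
\end{proof}

We use this identity on the two sides of $\Gamma$. Let $X_T$ and $\nabla_T$ denote tangential components, and put
\begin{equation}\label{eq:B}
\cB_\pm:=(X\cdot\nu)\big(|\partial_\nu^\pm v|^2+V_\pm|v|^2-|\nabla_Tv|^2\big)+2\re\Big(\partial_\nu^\pm v\,\big(X_T\cdot\nabla_T\overline v+m\overline v\big)\Big).
\end{equation}
The boundary term on $\Gamma$ is $\int_\Gamma\cB_-$ for the interior side and $-\int_\Gamma\cB_+$ for the exterior side.

\section{Asymptotics in the subwavelength range}\label{sec:low}

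In this section $\Omega$ is only a bounded connected Lipschitz domain, and $|\lambda|\le\delta_1$ for a small constant $\delta_1>0$. We write $\|\cdot\|$ for the norm of $H^1(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the bilinear pairing on $\Gamma$. We set $A:=|z|^2/\Theta$. By Lemma \ref{le:D}, $|t_\vep(z)|\asymp\vep A$. Moreover, $1/\Theta\le C(1+A)$.

\begin{proposition}\label{pr:low}
There is a symmetric bilinear form $\cT$ on $H^1(\Omega)$, depending on $\vep$ and $z$, such that
\begin{align}
|\cT(\phi,\psi)|&\le C(1+A)\|\phi\|\|\psi\|,\label{eq:T1}\\
\big|\vep\cT(1,\psi)-t_\vep(z)\,\Cap^{-1}\langle\varphi_0,\psi\rangle\big|&\le C\vep A(\vep+|\lambda|)\|\psi\|,\label{eq:T2}
\end{align}
and such that the following holds for every pair $(u,v)$ in \eqref{eq:uv}. We have $w=G_\lambda*F$, where $F$ is the distribution $\phi\mapsto\cT(v,\phi|_\Omega)$. Moreover, $u|_\Omega$ is within distance $C\tau(1+A)\|v\|$ of a constant.
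\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to $\Omega$.} The operator $S_0:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is invertible \cite{McL}. Expanding the kernel gives $S_\lambda=S_0+\frac{i\lambda}{4\pi}\langle\cdot,1\rangle1+O(|\lambda|^2)$. Let $SL_\lambda$ be the single-layer potential. For small $\lambda$, the function $SL_\lambda S_\lambda^{-1}\phi$ is the unique outgoing solution in $\R^3\setminus\overline\Omega$ with trace $\phi$. The operator $\Lambda\phi:=-\partial_\nu^+SL_\lambda S_\lambda^{-1}\phi$ is symmetric and uniformly bounded from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$.

Inside $\Omega$, the function $SL_\lambda S_\lambda^{-1}1$ solves the Helmholtz equation with trace $1$. Its interior normal derivative is therefore $O(|\lambda|^2)$. Since $\lambda\Cap/(4\pi)=\beta z$, the jump relation gives
\begin{equation}\label{eq:Lambda}
\Lambda1=S_\lambda^{-1}1+O(|\lambda|^2)=(1-i\beta z)\varphi_0+O(|\lambda|^2).
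\end{equation}
Define the symmetric bilinear forms
\begin{align*}
q_0(\phi,\psi)&:=\int_\Omega(\nabla\phi\cdot\nabla\psi-\lambda^2\phi\psi)+\langle\Lambda\phi,\psi\rangle,\\
q(\phi,\psi)&:=\frac1\tau\int_\Omega(\nabla\phi\cdot\nabla\psi-n\lambda^2\phi\psi)+\langle\Lambda\phi,\psi\rangle .
\end{align*}
Green's formula, \eqref{eq:trans} and $\partial_\nu^+w=-\Lambda w$ give
\begin{equation}\label{eq:var}
q(u,\phi)=q_0(v,\phi)\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
They also show that $-(\Delta+\lambda^2)w$ is the distribution $\phi\mapsto q_0(w,\phi|_\Omega)$. Since $w$ is outgoing, it is the convolution of $G_\lambda$ with this distribution. We show below that \eqref{eq:var} is uniquely solvable for every $v\in H^1(\Omega)$, and we define $\cT(v,\psi):=q_0(u-v,\psi)$.

\textbf{Step 2: solution of \eqref{eq:var}.} Let $\mathcal X\subset H^1(\Omega)$ be the subspace of functions with mean zero. By Poincar\'e's inequality, $\re q(\phi,\overline\phi)\ge c\tau^{-1}\|\phi\|^2$ on $\mathcal X$ if $\delta_1$ and $\tau$ are small. Hence, for each bounded functional $L$ on $\mathcal X$, there is a unique $QL\in\mathcal X$ with $q(QL,\cdot)=L$ on $\mathcal X$. It satisfies $\|QL\|\le C\tau\|L\|$.

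On $\mathcal X$ we have $q(1,\cdot)=\langle\Lambda1,\cdot\rangle$. Thus $e:=1-Q\langle\Lambda1,\cdot\rangle$ satisfies $\|e-1\|\le C\tau$, and $q(e,\cdot)=0$ on $\mathcal X$. Put $d_*:=q(e,e)=q(e,1)=q(1,1)+O(\tau)$. We have $n\lambda^2|\Omega|/\tau=\Cap z^2/\omega_M^2$ and $\vep(1+|z|^2)\le C\Theta$. Therefore \eqref{eq:Lambda} and Lemma \ref{le:D} yield
\[
d_*=\Cap\,\omega_M^{-2}\widetilde D+O\big(\vep^2(1+|z|^2)\big)=\Cap\,\omega_M^{-2}\widetilde D\,\big(1+O(\vep)\big).
\]
In particular, $1/|d_*|\le C(1+A)$. The unique solution of \eqref{eq:var} is
\[
u=\frac{q_0(v,e)}{d_*}\,e+Q\,q_0(v,\cdot).
\]
This formula gives the symmetry of $\cT$, the bound \eqref{eq:T1} and the last assertion of the proposition.

\textbf{Step 3: the case $v=1$.} Now $q(u-1,\phi)=(n/\tau-1)\lambda^2\int_\Omega\phi$, which vanishes on $\mathcal X$. Hence $u-1=\mu_*e/d_*$, where
\[
\mu_*:=(n/\tau-1)\lambda^2|\Omega|=\Cap\,\omega_M^{-2}z^2(1-\tau/n).
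\]
By Lemma \ref{le:D}, $\vep\mu_*/d_*=t_\vep(z)\,\Cap^{-1}\big(1+O(\vep+|\lambda|)\big)$. By \eqref{eq:Lambda}, $q_0(e,\psi)=\langle\varphi_0,\psi\rangle+O(\tau+|\lambda|)\|\psi\|$. Since $\cT(1,\psi)=(\mu_*/d_*)\,q_0(e,\psi)$, this proves \eqref{eq:T2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:field} and \ref{th:res} for $|\lambda|\le\delta_1$]
Let $g\in C_c^\infty$ with $\|g\|_{L^2_\alpha}\le1$, and put $v':=(R_\kappa g)(\vep\,\cdot)$. Proposition \ref{pr:low} and a change of variables give
\[
\int\big(W-t_\vep(z)v(0)G_\kappa\big)\,g\,dx=\vep\cT(v,v')-t_\vep(z)v(0)v'(0).
\]
Let $\eta:=\vep^{1/2}+|\lambda|$. By Lemma \ref{le:free}, $|v'(0)|\le C$ and $\|v'-v'(0)\|\le C\eta$. Similarly, $|v(0)|\le C$ and $\|v-v(0)\|\le C\eta_0$, with the following choice of $\eta_0$. For the resolvent, with $\|h\|_{L^2_\alpha}\le1$, we take $\eta_0=\eta$. For the field we take $\eta_0=\vep(1+\omega)$, using the interior estimate $|\nabla u^{in}|\le C(1+\omega)$ on $B_{1/2}$.

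Split $v$ and $v'$ into their values at $0$ and the rest, and recall that $\langle\varphi_0,1\rangle=\Cap$. Then \eqref{eq:T1} and \eqref{eq:T2} give
\[
|\vep\cT(v,v')-t_\vep(z)v(0)v'(0)|\le C\vep A\eta+C\vep\eta_0\eta .
\]
The first term is comparable to $\cE_\vep(z)$. If $|z|\ge1$, then $A\ge c$, and the second term is bounded by a multiple of the first. If $|z|\le1$, the second term is $O(\vep^2)$ for the resolvent and $O(\vep^{5/2})$ for the field. By duality, \eqref{eq:field} and \eqref{eq:res} hold with $\gamma=0$ in this range.
\end{proof}

\section{Resolvent bounds uniform in the contrast}\label{sec:unif}

In this section $\lambda>0$ and $\tau$ are independent parameters. For $r\ge1$, let $\cM_r(\lambda,\tau)$ be the norm of $\mathcal R_\tau(\lambda)$ from $L^2(B_r)$ to $L^2(B_r)$.

\begin{proposition}\label{pr:unif}
Assume {\rm(H)}, and fix $\delta>0$ and $r\ge1$. There are constants $\gamma_r$ and $C_r$ such that, for all $\lambda\ge\delta$ and $0<\tau\le1/4$,
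\begin{enumerate}[(a)]
\item $\lambda\cM_r(\lambda,\tau)\le e^{\gamma_r\lambda}$;
\item $\lambda\cM_r(\lambda,\tau)\le C_r$ if {\rm(N)} holds.
\end{enumerate}
\end{proposition}

After a dilation, it suffices to treat $r=1$. Constants in this section may depend on $\delta$ but never on $\lambda$ or $\tau$. Since $\lambda\ge\delta$, any factor $C\lambda^k$ is bounded by $e^{C'\lambda}$. We often use Caccioppoli's inequality: if $(\Delta+\lambda_\pm^2)u=f$ in $O$ and $K\Subset O$, then $\|\nabla u\|_{L^2(K)}\le C(\lambda\|u\|_{L^2(O)}+\|f\|_{L^2(O)})$.

Let $d$ be the signed distance to $\Gamma$, positive outside $\Omega$. Fix $d_0>0$ such that the collar $U:=\{|d|<4d_0\}$ lies in $B_1$ and $d$ is $C^2$ near $\overline U$. Put $U_\pm:=U\cap\{\pm d>0\}$.

\subsection{A Carleman estimate across the interface}

The weight is continuous across $\Gamma$ and is four times steeper on the liquid side. For $\sigma,s>0$, set
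\[
\phi:=4s\,\frac{e^{\sigma d}-1}{\sigma}\quad\text{in }U_+,\qquad \phi:=s\,\frac{e^{\sigma d}-1}{\sigma}\quad\text{in }U_- .
\]

\begin{lemma}\label{le:carleman}
There are $\sigma,s_0>0$ such that the following holds for $\lambda\ge\delta$, $s\ge s_0\lambda$ and $0<\tau\le1/4$. If $u\in H^1(U)$ has compact support in $U$, belongs to $H^2(U_\pm)$ and satisfies $\partial_\nu^-u=\tau\partial_\nu^+u$, then
\[
\int_Ue^{2\phi}\big(|\nabla u|^2+|u|^2\big)\le C\sum_\pm\int_{U_\pm}e^{2\phi}\,|(\Delta+\lambda_\pm^2)u|^2 .
\]
\end{lemma}

\begin{proof}
Write $\nabla\phi=\mu\nabla d$, so that $\mu=4se^{\sigma d}$ in $U_+$ and $\mu=se^{\sigma d}$ in $U_-$. Let $K$ bound the operator norm of $\nabla^2d$ on $U$. Choose
\[
X:=\nabla d,\qquad m:=3K+1,\qquad\sigma:=3m+1,\qquad V:=\mu^2+\lambda_\pm^2 .
\]
For large $s_0$ we have $\mu\ge1$ and $V\le2\mu^2$. Put $v:=e^\phi u$ and $F:=e^\phi(\Delta+\lambda_\pm^2)u$. A direct computation gives
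\[
\Delta v+Vv=2\mu\,Zv+F+\mu(\sigma+\Delta d-2m)v .
\]
Completing the square, we obtain
\[
2\re\big((\Delta v+Vv)\overline{Zv}\big)\ge-\frac{|F+\mu(\sigma+\Delta d-2m)v|^2}{4\mu}\ge-|F|^2-C\mu|v|^2 .
\]
We have $2K+1\le2m-\Delta d\le3m$ and $X\cdot\nabla V=2\sigma\mu^2$. Hence
\[
\cQ\ge|\nabla v|^2+(2\sigma-6m)\mu^2|v|^2=|\nabla v|^2+2\mu^2|v|^2 .
\]
Apply Lemma \ref{le:rellich} on $U_+$ and on $U_-$, and add. For large $s_0$ we get
\begin{equation}\label{eq:carl}
\int_U\big(|\nabla v|^2+\mu^2|v|^2\big)+\int_\Gamma(\cB_+-\cB_-)\le\int_U|F|^2 .
\end{equation}

On $\Gamma$ we have $X=\nu$, so the tangential derivatives cancel in $\cB_+-\cB_-$. The transmission condition becomes $\partial_\nu^-v=\tau\partial_\nu^+v+(1-4\tau)sv$. Therefore
\[
|\partial_\nu^-v|^2\le\tfrac18|\partial_\nu^+v|^2+2s^2|v|^2,\qquad|\partial_\nu^+v-\partial_\nu^-v|\le|\partial_\nu^+v|+s|v| .
\]
Since $V_+-V_-=15s^2+(1-n)\lambda^2$ on $\Gamma$, it follows that
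\[
\cB_+-\cB_-\ge\tfrac78|\partial_\nu^+v|^2+\big(13s^2-n\lambda^2-2ms\big)|v|^2-2m|v||\partial_\nu^+v| .
\]
This is nonnegative for large $s_0$, independently of $\tau$. The lemma now follows from \eqref{eq:carl} and $e^\phi\nabla u=\nabla v-\mu v\nabla d$.
\end{proof}

\subsection{The exponential bound}

We need the following standard propagation of smallness \cite[Theorem 5.1]{ARRV}. Let $O$ be a bounded connected open subset of a Euclidean space, $O'\subset O$ a nonempty open set, and $K\subset O$ compact. There are $C>0$ and $\theta\in(0,1)$ such that every $\mathsf u\in H^1(O)$ with $\Delta\mathsf u\in L^2(O)$ satisfies
\begin{equation}\label{eq:small}
\|\mathsf u\|_{L^2(K)}\le C\big(\|\mathsf u\|_{L^2(O')}+\|\Delta\mathsf u\|_{L^2(O)}\big)^\theta\big(\|\mathsf u\|_{L^2(O)}+\|\Delta\mathsf u\|_{L^2(O)}\big)^{1-\theta}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:unif}(a)]
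Let $f\in L^2(B_1)$, $u:=\mathcal R_\tau(\lambda)f$ and $\cN:=\|u\|_{H^1(B_4)}$. Call a set $E\subset B_4$ \emph{controlled} if for every $M>0$ there is $C_M$, independent of $\lambda$, $\tau$ and $f$, such that
\[
\|u\|_{H^1(E)}\le e^{C_M\lambda}\|f\|_{L^2}+e^{-M\lambda}\cN .
\]
Finite unions of controlled sets are controlled. It suffices to show that $B_4$ is controlled, since the last term can be absorbed once $e^{-M\delta}\le1/2$.

\textbf{Step 1: the annulus $\{3<|x|<4\}$.} Green's formula and \eqref{eq:flux} give
\begin{equation}\label{eq:energy}
\lambda I_u(\infty)=-\im\int f\overline u\le\|f\|_{L^2}\|u\|_{L^2(B_1)} .
\end{equation}
Also $I_u(1)\le C\cN^2$ by the trace theorem. Lemma \ref{le:out}(a) then gives, for every $M$,
\[
\|u\|^2_{L^2(2<|x|<5)}\le3I_u(2)\le Ce^{C_M\lambda}\|f\|_{L^2}\cN+Ce^{-M\lambda}\cN^2,
\]
where $C$ does not depend on $M$. By Young's and Caccioppoli's inequalities, the annulus is controlled.

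\textbf{Step 2: propagation on one side of $\Gamma$.} Let $O$ be $B_4\setminus\overline\Omega$ or $\Omega$; both are connected. Suppose that some nonempty open $O'\subset O$ is controlled. As in \cite{LR}, we add a variable and apply \eqref{eq:small} to $e^{\lambda_\pm x_4}u(x)$ on $O\times(-1,1)$. By \eqref{eq:trans}, for compact $K\subset O$,
\[
\|u\|_{L^2(K)}\le e^{C\lambda}\big(\|u\|_{L^2(O')}+\|f\|_{L^2}\big)^\theta\big(\cN+\|f\|_{L^2}\big)^{1-\theta}.
\]
For every $M$, Young's inequality bounds this by $e^{C_M\lambda}(\|u\|_{L^2(O')}+\|f\|_{L^2})+e^{-M\lambda}\cN$. We now use the control of $O'$ with a larger value of $M$, and then Caccioppoli's inequality. This shows that all compact subsets of $O$ are controlled. By Step 1, this applies to $O=B_4\setminus\overline\Omega$.

\textbf{Step 3: crossing $\Gamma$.} Take $\zeta\in C_c^\infty(-3d_0,3d_0)$ with $\zeta=1$ on $[-2d_0,2d_0]$, and apply Lemma \ref{le:carleman} to $\zeta(d)u$. The commutator $[\Delta,\zeta(d)]u$ is supported in the sets $E_\pm:=\{2d_0\le\pm d\le3d_0\}$. We have $|\phi|\le Cs$ on $U$. The infimum of $\phi$ on $\{|d|<d_0\}$ exceeds its supremum on $E_-$ by $cs$. Hence
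\[
\|u\|_{H^1(|d|<d_0)}\le Ce^{Cs}\big(\|f\|_{L^2}+\|u\|_{H^1(E_+)}\big)+Ce^{-cs}\cN .
\]
The set $E_+$ is controlled by Step 2. Taking $s$ to be a large multiple of $\lambda$, we see that $\{|d|<d_0\}$ is controlled.

Step 2 now applies to $O=\Omega$. Finitely many of the controlled sets found above cover $B_4$, and the proof is complete.
\end{proof}

\subsection{The nontrapping bound}

\begin{proof}[Proof of Proposition \ref{pr:unif}(b)]
By part (a), we may assume that $\lambda$ is large. Let $f$ and $u$ be as above. Let $r_1$ be the radius given by Lemma \ref{le:out}(a) for $M=1$. This time, put
\[
\cN^2:=\int_{B_{r_1+2}}\big(|\nabla u|^2+\lambda^2|u|^2\big).
\]
Caccioppoli's inequality, Lemma \ref{le:out}(a) and \eqref{eq:energy} give
\begin{equation}\label{eq:annulus}
\int_{r_1+1<|x|<r_1+2}\big(|\nabla u|^2+\lambda^2|u|^2\big)\le C\lambda^2I_u(r_1)\le C\|f\|_{L^2}\cN+C\lambda^{-1}\cN^2 .
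\end{equation}

\textbf{Step 1: the multiplier.} Since $\Omega$ is convex, $d$ is $C^2$ on $\{d\ge-d_0\}$ and $\nabla^2d\ge0$ there. The function
\[
\psi:=\frac{d_0}3\Big(1+\frac d{d_0}\Big)_+^3
\]
is therefore convex and $C^2$ on $\R^3$, and $\nabla\psi=\nu$ on $\Gamma$. With a small $\vartheta>0$, we choose a vector field $X$ and a number $\varsigma\in[1,2]$ as follows.
\begin{itemize}
\item If $n<1$, take $X:=\nabla\psi+\vartheta x$ and $\varsigma:=\min(2,1/n)>1$.
\item If $n=1$, the principal curvatures are positive, so $\nabla^2\psi$ is positive definite on $\{d>-d_0\}$. Take $X:=\nabla(\psi+\vartheta\chi|x|^2)$ and $\varsigma:=1$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\{d\le-d_0/2\}$.
\end{itemize}
For small $\vartheta$, in both cases the Jacobian matrix of $X$ is symmetric and is bounded below by some $c_*>0$ on $\overline{B}_{r_1+2}$. Moreover,
\begin{equation}\label{eq:X}
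\varsigma n\le1,\qquad\text{and}\qquad X\cdot\nu\ge\tfrac12,\quad16|X_T|^2\le\varsigma-1\quad\text{on }\Gamma .
\end{equation}
Choose a smooth function $m$ with $|2m-\dv X+c_*|\le c_*/2$ on $\overline B_{r_1+2}$. With $V=\lambda_\pm^2$ and $v=u$, we get
\begin{equation}\label{eq:Qpos}
\cQ\ge\frac{c_*}2\big(|\nabla u|^2+\lambda_\pm^2|u|^2\big)-C|u||\nabla u| .
\end{equation}

\textbf{Step 2: the interface term.} Inserting $\partial_\nu^-u=\tau\partial_\nu^+u$ in \eqref{eq:B}, we find
\begin{align*}
\cB_+-\varsigma\cB_-={}&(X\cdot\nu)\Big[(1-\varsigma\tau^2)|\partial_\nu^+u|^2+(1-\varsigma n)\lambda^2|u|^2+(\varsigma-1)|\nabla_Tu|^2\Big]\\
&+2(1-\varsigma\tau)\re\Big(\partial_\nu^+u\,\big(X_T\cdot\nabla_T\overline u+m\overline u\big)\Big).
\end{align*}
By \eqref{eq:X} and $\tau\le1/4$, the first line is at least $\frac7{16}|\partial_\nu^+u|^2+\frac{\varsigma-1}2|\nabla_Tu|^2$. The second line is at most $\frac14|\partial_\nu^+u|^2+8|X_T|^2|\nabla_Tu|^2+8m^2|u|^2$ in absolute value. Thus $\cB_+-\varsigma\cB_-\ge-C|u|^2$. The trace inequality $\|u\|^2_{L^2(\Gamma)}\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}$ then gives
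\begin{equation}\label{eq:Bpos}
\int_\Gamma(\varsigma\cB_--\cB_+)\le C\lambda^{-1}\cN^2 .
\end{equation}

\textbf{Step 3: conclusion.} Multiply $X$ and $m$ by a function in $C_c^\infty(B_{r_1+2})$ that equals $1$ on $B_{r_1+1}$. Add the identity of Lemma \ref{le:rellich} on $B_{r_1+2}\setminus\overline\Omega$ to $\varsigma$ times the identity on $\Omega$. By \eqref{eq:trans}, the source terms are $O(\|f\|_{L^2}\cN)$. We use \eqref{eq:Qpos} in $B_{r_1+1}$, \eqref{eq:annulus} in the remaining annulus, and \eqref{eq:Bpos} on $\Gamma$. This gives
\[
\cN^2\le C\|f\|_{L^2}\cN+C\lambda^{-1}\cN^2 .
\]
For large $\lambda$ we conclude that $\lambda\|u\|_{L^2(B_1)}\le\cN\le C\|f\|_{L^2}$.
\end{proof}

\section{Fields and resolvents beyond the subwavelength range}\label{sec:high}

We now assume (H), and we use Proposition \ref{pr:unif} with $\delta=\delta_1/2$. For $|\lambda|\ge\delta_1$ we have $\cE_\vep(z)\asymp\vep$ and $|t_\vep(z)|\le C/|z|\le C\vep$. By Lemma \ref{le:free}, the point term in \eqref{eq:ures} is then $O(\vep)$, and the two explicit terms in \eqref{eq:Rres} are $O(1/|z|)$. It remains to prove
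\begin{equation}\label{eq:goal}
\|u^{sc}\|_{L^2_{-\alpha}}\le C\big(\vep+\vep^{5/2}e^{\gamma\vep\omega}\big),\qquad
|z|\,\|R_{\rho_\vep,k_\vep}(z)\|_{\alpha,-\alpha}\le C\big(1+\vep e^{\gamma\vep|z|}\big),
\end{equation}
with $\gamma=0$ in the situations of statements (2) and (3).

We use the following consequence of \eqref{eq:flux} and of $\int_0^\infty(1+r^2)^{-\alpha}dr<\infty$. If $w$ is an outgoing solution for $|y|\ge r$ and $W=w(\cdot/\vep)$, then
\begin{equation}\label{eq:nearfar}
\|\mathbf 1_{|x|>r\vep}W\|_{L^2_{-\alpha}}\le C\vep\,I_w(r)^{1/2},\qquad\|W\|_{L^2(B_{r\vep})}=\vep^{3/2}\|w\|_{L^2(B_r)} .
\end{equation}
The next lemma shows that the exponential loss is confined to a fixed ball.

\begin{lemma}\label{le:scatt}
There is $r_*>3$ with the following property. Let $\lambda\ge\delta_1/2$, and let $(u,v)$ be as in \eqref{eq:uv}, with $(\Delta+\lambda^2)v=0$ in $B_{r_*}$. Then
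\[
\|w\|_{L^2(B_{r_*})}\le C(1+\lambda\cM_1)\|v\|_{L^2(B_{r_*})},\qquad I_w(r_*)\le C\|v\|^2_{L^2(B_{r_*})}.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$. By uniqueness, $w=-\chi v-\mathcal R_\tau(\lambda)[\Delta,\chi]v$. Caccioppoli's inequality gives
\[
\|w\|_{L^2(B_1)}\le C(1+\lambda\cM_1)\|v\|_{L^2(B_1)}.
\]
Since $w$ is an outgoing solution in $|y|>1/2$, we have $I_w(r)\le I_w(1)\le2\|w\|^2_{L^2(B_1)}$ for $r\ge1$. This proves the first bound, for any fixed $r_*$. By Proposition \ref{pr:unif}(a), it also gives $I_w(1)\le e^{M\lambda}\|v\|^2_{L^2(B_1)}$, where $M$ does not depend on $r_*$.

Take $r_M$ from Lemma \ref{le:out}(a) and put $r_*:=r_M+3$. Both $u$ and $v$ solve homogeneous equations with real coefficients in $B_{r_*}$. Their fluxes through the spheres $|y|=r\in(1,r_*)$ therefore vanish. Writing $u=v+w$, we get
\[
\lambda I_w(\infty)=-\im\int_{|y|=r}\big(\overline v\,\partial_rw+\overline w\,\partial_rv\big)dS .
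\]
We average over $r\in(r_M+1,r_M+2)$ and apply Caccioppoli's inequality in $\{r_M<|y|<r_*\}$. This gives $I_w(\infty)\le C\|v\|_{L^2(B_{r_*})}I_w(r_M)^{1/2}$. By Lemma \ref{le:out}(a),
\[
I_w(r_M)\le C\|v\|_{L^2(B_{r_*})}I_w(r_M)^{1/2}+2\|v\|^2_{L^2(B_1)} .
\]
The second bound follows, since $I_w(r_*)\le I_w(r_M)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:field}]
For $r_*\vep\le1$ we have $\|v\|_{L^2(B_{r_*})}\le C$. Lemma \ref{le:scatt} and \eqref{eq:nearfar} give
\[
\|\one u^{sc}\|_{L^2_{-\alpha}}\le C\vep,\qquad\|u^{sc}\|_{L^2_{-\alpha}}\le C\vep\big(1+\vep^{1/2}\lambda\cM_1\big).
\]
The first bound proves (2). The second bound and Proposition \ref{pr:unif}(b) prove (3). For (1), we use Proposition \ref{pr:unif}(a) and the inequality $x\le1+x^3$ with $x=\vep^{1/2}e^{\gamma_1\lambda}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:res}]
\textbf{Part 1: real frequencies.} Let $z=\omega>0$ and $\lambda\ge\delta_1/2$. Take $\|h\|_{L^2_\alpha}\le1$, and split $h=h_1+h_2$ with $h_2:=\one h$.

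The function $v:=(R_\kappa h_2)(\vep\,\cdot)$ solves the homogeneous equation in $B_{r_*}$. Lemma \ref{le:free}(b), with $r=r_*\vep$, gives $\|v\|_{L^2(B_{r_*})}\le C/\lambda$. By Lemma \ref{le:scatt} and \eqref{eq:nearfar},
\[
\|\one W\|_{L^2_{-\alpha}}\le\frac C\kappa,\qquad\|W\|_{L^2_{-\alpha}}\le\frac C\kappa\big(1+\vep^{1/2}\lambda\cM_1\big).
\]
Adding the free term $R_\kappa h_2$, we obtain in particular
\begin{equation}\label{eq:real1}
\omega\,\|\one R_{\rho_\vep,k_\vep}(\omega)\one\|_{\alpha,-\alpha}\le C .
\end{equation}
Next, $u_1:=\mathcal R_\tau(\lambda)[\vep^2h_1(\vep\,\cdot)]$ is an outgoing solution for $|y|>r_*$. Hence
\[
I_{u_1}(2r_*)^{1/2}\le\|u_1\|_{L^2(B_{2r_*})}\le C\vep^{1/2}\cM_{2r_*}.
\]
By \eqref{eq:scale} and \eqref{eq:nearfar}, the contribution of $h_1$ is $O(\vep^{3/2}\cM_{2r_*})$. Altogether,
\begin{equation}\label{eq:real2}
\omega\,\|R_{\rho_\vep,k_\vep}(\omega)\|_{\alpha,-\alpha}\le C\big(1+\vep^{1/2}\lambda\cM_{2r_*}\big).
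\end{equation}
Now \eqref{eq:real1}, \eqref{eq:real2}, Proposition \ref{pr:unif} and the inequality $x\le1+x^2$ give all three versions of the second bound in \eqref{eq:goal}. Negative frequencies follow by complex conjugation.

\textbf{Part 2: complex frequencies.} The operator $-k_\vep\nabla\cdot\rho_\vep^{-1}\nabla$ is self-adjoint and nonnegative in $L^2(k_\vep^{-1}dx)$. We have $k_\vep\le k_0$ and $\operatorname{dist}(z^2,[0,\infty))\ge|z|\im z$. Therefore
\begin{equation}\label{eq:spectral}
|z|\,\|R_{\rho_\vep,k_\vep}(z)\|_{L^2\to L^2}\le k_0/\im z .
\end{equation}
This settles the case $\im z\ge1/2$. Let $z=x+iy$ with $0<y<1/2$ and $|\lambda|\ge\delta_1$. For $g,h$ in the unit ball of $L^2_\alpha$, consider
\[
\Psi(\zeta):=\big(1-(\zeta-x)^2\big)\,\zeta\int g\,R_{\rho_\vep,k_\vep}(\zeta)h
\]
on the half-disc $|\zeta-x|\le1$, $\im\zeta\ge0$. On the semicircle we have $|1-(\zeta-x)^2|=2\im\zeta$, so $|\Psi|\le2k_0$ there by \eqref{eq:spectral}. On the diameter, Part 1 applies, because $\vep$ is small. The maximum principle and $1-(z-x)^2\ge1$ give \eqref{eq:goal} at $z$. For statement (2), we replace $g$ and $h$ by $\one g$ and $\one h$.
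\end{proof}

\section{Optimality and the role of the wave speeds}\label{sec:sharp}

We first explain how lower bounds pass from fields to resolvents. Let $Y$ be a real normalized spherical harmonic of degree $\ell$, let $\kappa>0$, and put $h:=\overline{h_\ell(\kappa|x|)}\,Y\,\mathbf 1_{1<|x|<2}$. The addition theorem gives $R_\kappa h=i\kappa\|h\|_{L^2}^2\,j_\ell(\kappa|x|)Y$ in $B_1$. Also $\kappa\|h\|_{L^2}\ge1$, because $H_\ell\ge1$. Hence
\begin{equation}\label{eq:transfer}
\|R_{res}(\omega)\|_{\alpha,-\alpha}\ge c\,\|u^{res}\|_{L^2_{-\alpha}}\qquad\text{for the incident wave }u^{in}=j_\ell(\kappa|x|)Y,
\end{equation}
with $c$ independent of $\ell$.

\subsection{The subwavelength range}

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
By \eqref{eq:transfer}, it suffices to bound $u^{res}$ from below for the plane wave and for $u^{in}=j_0(\kappa|x|)$. In both cases $v(0)=1$ and $\|v-1\|_{H^1(\Omega)}\le C\lambda$. We have $A\ge c$, since $\omega\ge\omega_M/2$. By the last assertion of Proposition \ref{pr:low},
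\[
u^{res}(\vep y)=\text{const}-\frac{t_\vep(\omega)}{4\pi\vep|y|}+O\big(A(\lambda+\tau)\big)\qquad\text{in }L^2(\Omega).
\]
The function $1/|y|$ is at a positive distance from the constants in $L^2(\Omega)$. For small $\delta$ and $\vep$ we obtain $\|u^{res}\|_{L^2(\Omega_\vep)}\ge c\,\vep^{3/2}A\asymp\vep^{1/2}|t_\vep(\omega)|$.

Now let $p\ne0$. By Proposition \ref{pr:low}, as $|x|\to\infty$ with $\hat x=x/|x|$,
\[
u^{res}(x)=G_\kappa(x)\Big(\vep\cT\big(v,e^{-i\lambda\hat x\cdot y}\big)-t_\vep(\omega)+o(1)\Big).
\]
By \eqref{eq:T1} and \eqref{eq:T2}, the part of this far-field pattern that is odd in $\hat x$ equals
\[
-i\vep\cT\big(v,\sin(\lambda\hat x\cdot y)\big)=-i\lambda\,t_\vep(\omega)\,\Cap^{-1}\,\hat x\cdot p+O\big(\vep A\lambda(\vep+\lambda)\big).
\]
For small $\delta$ and $\vep$, the first term dominates in $L^2$ of the unit sphere. By \eqref{eq:flux},
\[
\|u^{res}\|_{L^2(1<|x|<2)}\ge I_{u^{res}}(\infty)^{1/2}\ge c\,|p|\,\lambda\,|t_\vep(\omega)| .\qedhere
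\]
\end{proof}

\subsection{The spherical bubble}

Let $\Omega=B_1$. By \eqref{eq:trans}, the incident wave $j_\ell(\kappa|x|)Y$ produces the scattered field $T_\ell\,h_\ell(\kappa|x|)Y$ in $|x|>\vep$, where
\begin{equation}\label{eq:Tl}
T_\ell=-\frac{\sqrt n\,j_\ell'(\lambda_-)\,j_\ell(\lambda)-\tau j_\ell(\lambda_-)\,j_\ell'(\lambda)}{\sqrt n\,j_\ell'(\lambda_-)\,h_\ell(\lambda)-\tau j_\ell(\lambda_-)\,h_\ell'(\lambda)} .
\end{equation}
The point term has no component of degree $\ell\ge1$. For such $\ell$ and $r>\vep$, we therefore have
\begin{equation}\label{eq:modes}
\begin{aligned}
I_{u^{res}}(r)&=\kappa^{-2}|T_\ell|^2H_\ell(\kappa r)&&\text{for }u^{in}=j_\ell(\kappa|x|)Y,\\
I_{u^{res}}(r)&\ge4\pi\kappa^{-2}\sum_{\ell\ge1}(2\ell+1)|T_\ell|^2H_\ell(\kappa r)&&\text{for the plane wave}.
\end{aligned}
\end{equation}
The equation $(x^2j_\ell')'=(\ell(\ell+1)-x^2)j_\ell$ shows that $j_\ell>0$ and $j_\ell'>0$ on $(0,\ell]$. Since $j_\ell^2+y_\ell^2$ is decreasing, we also have $y_\ell y_\ell'<0$ there.

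\begin{proof}[Proof of Theorem \ref{th:sharp}(2)]
By \eqref{eq:transfer} and \eqref{eq:modes} with $1<r<2$, it suffices to find a set $\mathcal L$ of degrees $\ell\ge1$ with $|T_\ell|\ge c$ on $\mathcal L$ and $\sum_{\ell\in\mathcal L}(2\ell+1)\ge c\lambda^2$.

First let $\lambda\ge K$, with $K$ large. Put $\lambda_*:=\min(\lambda,\lambda_-)$, and consider the degrees for which $l:=\ell+\frac12\in[\lambda_*/4,\lambda_*/2]$. For $x\in\{\lambda,\lambda_-\}$, Debye's expansions \cite[\S10.19(ii)]{DLMF} give
\[
xh_\ell(x)=(1-l^2/x^2)^{-1/4}e^{i\xi_l(x)}+O(1/\lambda),\qquad xh_\ell'(x)=i(1-l^2/x^2)^{1/4}e^{i\xi_l(x)}+O(1/\lambda),
\]
where $\xi_l(x):=\sqrt{x^2-l^2}-l\arccos(l/x)-\pi/4$. Thus
\[
|T_\ell|\ge c\,|\sin\xi_l(\lambda_-)\cos\xi_l(\lambda)|-C(\tau+1/\lambda).
\]
We have $-\partial_l\xi_l(x)=\arccos(l/x)\in[\pi/3,\pi/2-c]$. So when $\ell$ increases by one or by two, each phase changes by an amount that stays away from $\pi\mathbb Z$. Among three consecutive degrees, each of the two trigonometric factors can then be small for at most one. Hence $|T_\ell|\ge c$ for at least one of the three, which provides $\mathcal L$.

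If $\delta/c_0\le\lambda\le K$, fix one degree $\ell>K\max(1,\sqrt n)$. Then $j_\ell'(\lambda_-)$ and $j_\ell(\lambda)$ are bounded below. As $\tau\to0$, we have $T_\ell\to-j_\ell(\lambda)/h_\ell(\lambda)$ uniformly, so we may take $\mathcal L=\{\ell\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(3)]
Here $n>1$. The first positive zero $x_\ell$ of $j_\ell$ satisfies $x_\ell>\ell$ and $x_\ell/\ell\to1$ \cite[\S10.21(vii)]{DLMF}. Since $r_2<\sqrt n$, there is $q>1$ with $r_2x_\ell/\sqrt n\le\ell/q$ for all large $\ell$. The function
\[
\lambda\longmapsto\sqrt n\,\frac{j_\ell'(\sqrt n\lambda)}{j_\ell(\sqrt n\lambda)}-\tau\,\frac{y_\ell'(\lambda)}{y_\ell(\lambda)}
\]
is continuous on $[\ell/\sqrt n,\,x_\ell/\sqrt n)$. It is positive at the left endpoint and tends to $-\infty$ at the right one. It therefore has a zero $\lambda$, for every $\tau>0$. At this zero, \eqref{eq:Tl} gives $T_\ell=-1$.

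The frequency $\omega=c_0\lambda/\vep$ lies in the stated interval. For both incident waves in \eqref{eq:modes},
\[
\|u^{res}\|^2_{L^2(r_1\vep<|x|<r_2\vep)}\ge(r_2-r_1)\,\vep^3\lambda^{-2}H_\ell(\lambda r_2)\ge(r_2-r_1)\,\vep^3\ell^{-2}H_\ell(\ell/q).
\]
We conclude by Lemma \ref{le:out}(b) and \eqref{eq:transfer}.
\end{proof}

\subsection{Smooth convex bubbles}

\begin{proof}[Proof of Theorem \ref{th:sharp}(4)]
We use the following theorem of Popov and Vodev \cite[Theorem 1.1]{PoV}. If $\Omega$ is convex and $C^\infty$ with positive principal curvatures, $n>1$ and $\tau>0$, then \eqref{eq:trans} has resonances $\zeta_j$ with $\re\zeta_j\to\infty$ and $|\im\zeta_j|=O(|\zeta_j|^{-N})$ for every $N$. The passage to real frequencies is known (see \cite[\S6]{MS}), and we include a short argument. Constants may now depend on $\tau$.

Let $\zeta=\zeta_j$ and $\lambda:=\re\zeta$. Let $u$ be a corresponding resonant state, normalized in $L^2(B_1)$. Take $\chi$ as in Lemma \ref{le:scatt}, and take $\chi_0\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Since $u$ is outgoing \cite[Theorem 4.9]{DZ}, we have $(1-\chi)u=R_\zeta g$ with $g:=[\Delta,\chi]u$. Moreover, $\|g\|_{L^2}\le C\lambda$.

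Put $\psi:=(R_\lambda-R_\zeta)g$. The explicit kernels give $\|\psi\|_{H^1(B_1)}\le C\lambda^2|\im\zeta|$. The function $\widetilde u:=u+(1-\chi_0)\psi$ equals $R_\lambda g$ outside $B_1$, and
\[
P_\tau(\lambda)\widetilde u=(\zeta^2-\lambda^2)\,b\chi u+[\Delta,\chi_0]\psi .
\]
The right-hand side is supported in $B_1$ and has norm $O(\lambda^2|\im\zeta|)$. For large $j$ we have $\|\widetilde u\|_{L^2(B_1)}\ge1/2$. Hence $\cM_1(\lambda,\tau)\ge c\lambda^{-2}|\im\zeta|^{-1}$. By \eqref{eq:scale}, $\|R_{\rho_\vep,k_\vep}(\omega)\|_{\alpha,-\alpha}$ grows faster than any power along $\omega=c_0\re\zeta_j/\vep$. The explicit terms in \eqref{eq:Rres} are bounded there, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:iff}]
If $c_1\ge c_0$, then (N) holds. By Lemma \ref{le:D} and \eqref{eq:E},
\[
|z\,t_\vep(z)|\le C,\qquad\cE_\vep(z)\le C\vep^{1/2},\qquad\frac{|z|\,(\cE_\vep(z)+\vep^2)}{1+\vep|z|}\le C .
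\]
The upper bounds now follow from Theorem \ref{th:res}(3) and Lemma \ref{le:free}. The lower bound is Theorem \ref{th:sharp}(1) at $\omega=\omega_M$, where $|t_\vep(\omega_M)|=4\pi c_0/\omega_M$. The case $c_1<c_0$ follows from Theorem \ref{th:sharp}(4).
\end{proof}

\begin{remark}\label{re:cavity}
The connectedness of the exterior cannot be dropped from Theorem \ref{th:res}(1). Let $\Omega$ be a spherical shell with cavity $O$, and let $e_0$ be a Dirichlet eigenfunction of $O$ with eigenvalue $\lambda^2$. Suppose that $n\lambda^2$ is not a Neumann eigenvalue of $\Omega$. Solve $(\Delta+n\lambda^2)\psi=0$ in $\Omega$, with $\partial_\nu\psi=\partial_\nu e_0$ on $\partial O$ and $\partial_\nu\psi=0$ on the outer sphere. Extend $\psi$ continuously to a piecewise smooth function with compact support and $\partial_\nu^+\psi=0$. Then $u:=e_0\mathbf 1_O+\tau\psi$ satisfies the transmission conditions, and $\|P_\tau(\lambda)u\|_{L^2}=O(\tau)$. By \eqref{eq:scale}, $\|R_{\rho_\vep,k_\vep}(c_0\lambda/\vep)\|_{\alpha,-\alpha}\ge c\,\vep^2/\tau\asymp1$, whereas \eqref{eq:res} would give $O(\vep)$.
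\end{remark}

\end{document}
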